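\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\tn}[1]{|||#1|||}
\newcommand{\eps}{\varepsilon}
\newcommand{\ba}{{\bf a}}
\newcommand{\bn}{{\bf n}}
\newcommand{\Err}{\mathrm{Err}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\dG}{\mathrm{dG}}

\begin{document}

\title{Sharp energy-norm a posteriori error bounds for discontinuous Galerkin methods for non-stationary convection-diffusion problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a posteriori error control in the $L^2(H^1)$-type energy norm for the backward Euler, interior penalty discontinuous Galerkin (dG) discretisation of linear convection-diffusion problems with diffusion coefficient $\eps$. First, we prove upper and lower bounds for a residual estimator under arbitrary mesh change. Their ratio is $O(\eps^{-1/2})$ when the mesh size $h$ is at most of the order of the time step $\tau$. Second, we show that this loss is optimal: it is incurred by every sign-invariant estimator that is local in time or in space, on arbitrarily fine meshes. Third, we construct an explicit estimator which, for smooth solutions, provably converges at the a priori rate $\tau+h^{p+1/2}+\eps^{1/2}h^p$ uniformly in $\eps$. This holds on unstructured meshes, with Dirichlet conditions, and without a saturation assumption.
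\end{abstract}

\noindent{\bf Key words.} discontinuous Galerkin methods; a posteriori error estimators; convection-diffusion equation; P\'eclet robustness; optimal order.

\section{Introduction}

Solutions of convection-dominated problems develop thin layers which move as time advances. They are best computed on meshes that are adapted automatically, under the control of an a posteriori error estimator. Ideally, the estimator is equivalent to the energy norm of the error, with constants that do not depend on the P\'eclet number $\eps^{-1}$. Such an estimator is called robust.

For stationary problems, the two-sided energy-norm bounds of Verf\"urth \cite{V98} differ by a factor depending on the mesh P\'eclet number. Robustness is recovered when a dual norm of the convective derivative is added to the error; see \cite{V05II} for conforming methods, \cite{SZ09} for dG methods, and \cite{S08} for a different choice of norm.

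For non-stationary problems, robust bounds are likewise known in augmented \cite{V05} or mesh-dependent \cite{DEV13} dual norms. In the energy norm, Cangiani, Georgoulis and Metcalfe \cite{CGM} proved an upper bound for the backward Euler, interior penalty dG method. They observed robustness numerically but proved no lower bound. Non-robust lower bounds are given in \cite{AV14} for a stabilised conforming method, and in \cite{WR24} for a space-time hybridizable dG method. The latter work loses a factor between $\eps^{-1}$ and $\eps^{-3/2}$, under a saturation assumption and with $\tau=O(h^2)$. Even for the heat equation, the energy-norm lower bounds of \cite{ESV19,Sm25} require $h^2\lesssim\tau$ and involve two extensions in time of the discrete solution.

A weaker requirement is that the estimator converge at the a priori rate, uniformly in $\eps$. Estimators designed for the hyperbolic limit are available in one space dimension \cite{GHM19,EVZ21,DGKP25} or under a saturation assumption \cite{B09}. Giesselmann, Kwon and Krumscheid \cite{GKK26} recently used a filtered reconstruction on periodic Cartesian meshes; the optimal order of their estimator is observed experimentally. We know of no proof for general meshes.

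The present work addresses both questions for the problem and the method of \cite{CGM}. For data of unit size the results are as follows.
\begin{enumerate}
\item Theorem \ref{thm:main} gives an estimator $\eta$, free of negative powers of $\eps$, such that
\[
\Err\lesssim\eta\lesssim\Lambda\,\Err+\text{data terms},\qquad
\Lambda=\eps^{-1/2}+\tau^{-1}\min(h^2\eps^{-1},h\eps^{-1/2}).
\]
Here $\Err$ is the energy error of the piecewise linear and piecewise constant extensions in time. Consecutive meshes may be unrelated.
\item Theorem \ref{thm:imp} shows that robustness in the energy norm is impossible for local estimators, and that neither term of $\Lambda$ can be improved in general. The estimators covered may solve global stationary problems at every time step.
\item Theorems \ref{thm:rel2} and \ref{thm:order} give a second upper bound $\hat\eta$, which is $O(\tau+h^{p+1/2}+\eps^{1/2}h^p)$ uniformly in $\eps$ for smooth solutions on a fixed shape-regular mesh. No geometric condition is placed on the flow.
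\end{enumerate}
The single estimator $\min(\eta,\hat\eta)$ is therefore reliable, has the best possible worst-case dependence on the P\'eclet number, and is of optimal order.

Sections \ref{sec:model} and \ref{sec:dg} introduce the problem and its discretisation. Section \ref{sec:stat} treats the stationary problem solved in one time step, and Section \ref{sec:fd} the fully-discrete method. The optimality of these bounds is proved in Section \ref{sec:imp}. The estimator of optimal order is the subject of Section \ref{sec:opt}, and Section \ref{sec:concl} records what remains open.

\section{Model problem}\label{sec:model}

Let $\Omega\subset\mathbb R^2$ be a bounded Lipschitz polygon. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2(\Omega)$, and $\|\cdot\|_D$ for the norm of $L^2(D)$. We consider
\begin{equation}\label{eq:pde}
\partial_tu-\eps\Delta u+Nu=f\ \text{ in }\Omega\times(0,T],\qquad u|_{\partial\Omega}=0,\qquad u(0)=u_0,
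\end{equation}
where $Nv=N(t)v:=\ba\cdot\nabla v+bv$. We assume that $0<\eps\le1$, $u_0\in L^2(\Omega)$, $\ba\in C([0,T];W^{1,\infty}(\Omega))^2$, $b\in C([0,T];L^\infty(\Omega))$ and $b-\frac12\nabla\cdot\ba\ge\beta\ge0$. The function $f:[0,T]\to L^2(\Omega)$ is piecewise continuous and left-continuous. We set
\[
\kappa:=\beta+\eps+T^{-1},\qquad A:=\max_t\|\ba\|_{W^{1,\infty}},\qquad \mu:=b-\nabla\cdot\ba,\qquad c_*:=\kappa^{-1}\max_t\|\mu\|_{L^\infty}.
\]
The constant $c_*$ is always finite, so the hypothesis $\|\mu\|_{L^\infty}\lesssim\beta$ of \cite{CGM} is not needed. Until Section \ref{sec:opt}, the constants hidden in $\lesssim$, $\gtrsim$ and $\simeq$ depend only on $\Omega$, $c_*$, the mesh regularity, and the parameters $p$ and $\gamma$ of the method.

Define
\[
\tn{v}^2:=\eps\|\nabla v\|^2+\kappa\|v\|^2,\qquad B(t;z,v):=(\eps\nabla z-\ba z,\nabla v)+(\mu z,v).
\]
Derivatives of piecewise smooth functions are taken elementwise unless stated otherwise. We write $\tn{\cdot}_D$ for the norm restricted to $D$, and $\tn{\cdot}_*$ for the dual norm on $H^{-1}(\Omega)$. The weak solution of \eqref{eq:pde} satisfies $\langle\partial_tu,v\rangle+B(t;u,v)=(f,v)$ for all $v\in H^1_0(\Omega)$. For $z\in H^1_0(\Omega)$, the Poincar\'e inequality gives
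\begin{equation}\label{eq:cont}
\tn{B(t;z,\cdot)}_*+\kappa^{-1/2}\|Nz\|\lesssim\Big(1+\frac A{\sqrt{\eps\kappa}}\Big)\eps^{1/2}\|\nabla z\|+\kappa^{1/2}\|z\|.
\end{equation}

\begin{lemma}\label{lem:energy}
Let $z\in L^2(0,T;H^1_0)\cap H^1(0,T;H^{-1})$ satisfy $\partial_tz+B(t;z,\cdot)=\cR$. Then
\[
\max_t\|z\|^2+\int_0^T\tn z^2dt\lesssim\|z(0)\|^2+\int_0^T\tn{\cR}_*^2\,dt.
\]
\end{lemma}
\begin{proof}
Let $X^2$ be the left-hand side. By the definition of $\kappa$ and the Poincar\'e inequality, $X^2\lesssim\max_t\|z\|^2+\int_0^T(\eps\|\nabla z\|^2+\beta\|z\|^2)dt$. Testing with $z$ bounds this by a multiple of $\|z(0)\|^2+X(\int_0^T\tn{\cR}_*^2dt)^{1/2}$.
\end{proof}

\section{Discontinuous Galerkin method}\label{sec:dg}

Let $0=t^0<\dots<t^n=T$, $I_k:=(t^{k-1},t^k]$ and $\tau_k:=t^k-t^{k-1}$. A superscript $k$ on $f$, $\ba$ or $N$ means evaluation at $t^k$. To each $k$ belongs a mesh $\zeta^k$ of triangles or parallelograms. The meshes are uniformly shape-regular and have a bounded number of regular hanging nodes per side. No relation between different meshes is assumed.

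The sets of edges and interior edges of $\zeta^k$ are $\cE^k$ and $\cE^k_{int}$, and $h_K$, $h_E$ denote diameters. The space $V_h^k$ consists of the discontinuous, affinely mapped piecewise polynomials of degree $p\ge1$ (in each variable on parallelograms). The $L^2$-projections onto $V_h^k$ and onto the piecewise constants are $\Pi$ and $\Pi_0$.

On an edge shared by $K$ and $K'$ we put $[v]:=v|_K\bn_K+v|_{K'}\bn_{K'}$ and $[{\bf v}]:={\bf v}|_K\cdot\bn_K+{\bf v}|_{K'}\cdot\bn_{K'}$, and $\{\cdot\}$ is the average. On $\partial\Omega$ we put $[v]:=v\bn$, and $\{\cdot\}$ is the trace. The upwind trace with respect to $\ba^k$ is $v^\uparrow$; it is zero on the inflow boundary. Let
\[
B_h^k(z,v):=B(t^k;z,v)+\sum_{E\in\cE^k}\int_E\Big(\ba^kz^\uparrow-\{\eps\nabla z\}+\frac{\eps\gamma}{h_E}[z]\Big)\cdot[v]-\{\eps\nabla v\}\cdot[z]\,ds .
\]
The penalty parameter $\gamma\ge1$ is fixed so large that
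\begin{equation}\label{eq:gamma}
\sum_{E\subset\partial K}h_E\|\nabla v|_K\|_E^2\le\frac\gamma{16}\|\nabla v\|_K^2\qquad\forall v\in V_h^k,\ K\in\zeta^k .
\end{equation}
The method sets $u^0:=\Pi u_0$ and determines $u^k\in V_h^k$ from
\begin{equation}\label{eq:dg}
B_h^k(u^k,v)=(g^k,v)\quad\forall v\in V_h^k,\qquad g^k:=f^k-\frac{u^k-u^{k-1}}{\tau_k}.
\end{equation}

On $I_k$ let $l(t):=(t^k-t)/\tau_k$, $U:=l\,u^{k-1}+(1-l)u^k$ and $\bar U:=u^k$. With $J_k^2:=\sum_{E\in\cE^k}\eps\gamma h_E^{-1}\|[u^k]\|_E^2$, the error is measured by
\[
\Err^2:=\sum_{k=1}^n\Err_k^2,\qquad
\Err_k^2:=\int_{I_k}\big(\tn{u-U}^2+\tn{u-\bar U}^2\big)dt+\tau_k(J_{k-1}^2+J_k^2).
\]
When overlapping elements of consecutive meshes have comparable sizes, $\Err$ dominates the error estimated in \cite{CGM}. The term $u-\bar U$ plays the role of the temporal jumps in \cite{ESV19}. Neither a dual norm nor a time derivative of the error is included.

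\section{Error bounds for the stationary problem}\label{sec:stat}

Fix $k$ and write $\ba$ for $\ba^k$. We use the following property of nodal averaging, from the construction of Karakashian and Pascal \cite{KP03}; see also \cite{BN10,SZ09}. There is a linear map $v\mapsto v_c$ from $V_h^k$ to $V_h^k\cap H^1_0(\Omega)$ with
\[
\|v-v_c\|_K^2\lesssim\sum_{E\in\cE_K}h_E\|[v]\|_E^2,
\]
where $\cE_K$ is the set of edges in a bounded number of layers of elements around $K$. As in the moment-preserving smoothers of \cite{VZ18}, we correct $v_c$ by the element bubble functions $b_K$.

\begin{definition}
The \emph{reconstruction} of $u^k$ is $w^k:=u^k_c+\sum_Kc_Kb_K\in H^1_0(\Omega)$, where the constants $c_K$ are such that $d^k:=u^k-w^k$ has mean zero on every $K\in\zeta^k$.
\end{definition}

Since $\|c_Kb_K\|_K\lesssim\|u^k-u^k_c\|_K$, inverse estimates give
\begin{equation}\label{eq:d}
\|d^k\|_K^2+h_K^2\|\nabla d^k\|_K^2+h_K\|d^k\|_{\partial K}^2\lesssim\sum_{E\in\cE_K}h_E\|[u^k]\|_E^2 .
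\end{equation}
Let $\alpha_K:=\min(h_K\eps^{-1/2},\kappa^{-1/2})$, define $\alpha_E$ in the same way, and let $\alpha$ be the piecewise constant function with values $\alpha_K$. With the element residual $R:=g^k+\eps\Delta u^k-N^ku^k$, put
\begin{align*}
\eta_{R,k}^2&:=\|\alpha(R-\Pi_0R)\|^2+\sum_{E\in\cE^k_{int}}\eps^{3/2}\alpha_E\|[\nabla u^k]\|_E^2,\\
\eta_{J,k}^2&:=\sum_{E\in\cE^k}\Big(\frac{\eps\gamma}{h_E}+\kappa h_E+\frac{A^2\alpha_E^2}{h_E}\Big)\|[u^k]\|_E^2 .
\end{align*}
By \eqref{eq:d}, $\tn{d^k}\lesssim\eta_{J,k}$. Finally, let $H^k$ be the space of functions in $H^1_0(\Omega)$ with mean zero on every element of $\zeta^k$.

\begin{theorem}\label{thm:stat}
The functional $\langle\cR^k,v\rangle:=(g^k,v)-B(t^k;w^k,v)$ satisfies
\begin{align}
\tn{\cR^k}_*&\lesssim\eta_{R,k}+\eta_{J,k},\label{eq:su}\\
\eta_{R,k}&\lesssim\sup_{0\ne v\in H^k}\frac{\langle\cR^k,v\rangle}{\tn v}+\eta_{J,k}+\|\alpha(R-\Pi R)\|.\label{eq:sl}
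\end{align}
\end{theorem}

\begin{proof}
Let $v\in H^1_0(\Omega)$, $v_0:=\Pi_0v$ and $\xi:=v-v_0$. Subtracting \eqref{eq:dg} tested with $v_0$, and integrating by parts on each element, we find
\begin{align*}
(g^k,v)-B(t^k;u^k,v)={}&(R,\xi)-\sum_{E\in\cE^k_{int}}\int_E\eps[\nabla u^k]\{\xi\}+\sum_{E\in\cE^k}\frac{\eps\gamma}{h_E}\int_E[u^k]\cdot[v_0]\\
&+\sum_K\int_{\partial K}\ba\cdot\bn_K\,(u^k-u^{k\uparrow})\,\xi .
\end{align*}
We add $B(t^k;d^k,v)$, in which we write
\[
-(\ba d^k,\nabla v)=(\nabla\cdot(\ba d^k),\xi)-\sum_K\int_{\partial K}\ba\cdot\bn_K\,d^k\xi .
\]
The function $u^{k\uparrow}-w^k=d^{k\uparrow}$ is single-valued on the edges, and $[\xi]=-[v_0]$. Hence
\begin{equation}\label{eq:rep}
\begin{aligned}
\langle\cR^k,v\rangle={}&(R-\Pi_0R,\xi)-\sum_{E\in\cE^k_{int}}\int_E\eps[\nabla u^k]\{\xi\}\\
&+(\nabla\cdot(\ba d^k),\xi)+\eps(\nabla d^k,\nabla v)+(\mu d^k,v)+\sum_{E\in\cE^k}\int_E\Big(\frac{\eps\gamma}{h_E}[u^k]+\ba\,d^{k\uparrow}\Big)\cdot[v_0].
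\end{aligned}
\end{equation}
Let $\omega_E$ be the union of the elements adjacent to $E$. The Poincar\'e and multiplicative trace inequalities give
\begin{equation}\label{eq:xi}
\|\xi\|_K\lesssim\alpha_K\tn v_K,\qquad\|\xi\|_{\partial K}^2\lesssim\eps^{-1/2}\alpha_K\tn v_K^2,\qquad\|[v_0]\|_E\lesssim h_E^{-1/2}\alpha_E\tn v_{\omega_E}.
\end{equation}
The last bound combines $\|[v_0]\|_E=\|[\xi]\|_E\lesssim h_E^{1/2}\|\nabla v\|_{\omega_E}$ with $\|[v_0]\|_E\lesssim h_E^{-1/2}\|v\|_{\omega_E}$. By \eqref{eq:d} and \eqref{eq:xi}, the first line of \eqref{eq:rep} is $O(\eta_{R,k}\tn v)$ and the second is $O(\eta_{J,k}\tn v)$. This proves \eqref{eq:su}.

For $v\in H^k$ we have $\xi=v$. Denote the first line of \eqref{eq:rep} by $\mathcal L(v)$, and put $s:=\sup_{0\ne v\in H^k}\mathcal L(v)/\tn v$ and $o:=\|\alpha(R-\Pi R)\|$. It suffices to prove $\eta_{R,k}\lesssim s+o$.

Take $v|_K:=\alpha_K^2b_K(\Pi R-r_K)$, with constants $r_K$ such that $v\in H^k$. Let $X^2:=\sum_K\alpha_K^2\|\Pi R-r_K\|_K^2$. Then $\tn v\lesssim X$ and $\mathcal L(v)\ge cX^2-CoX$. Thus $\|\alpha(R-\Pi_0R)\|\le X+o\lesssim s+o$.

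For the edge terms we use the squeezed bubbles of \cite{V98}. Let $j_E:=[\nabla u^k]|_E$. Take two triangles in $\omega_E$ with base $E$ and height $\simeq\eps^{1/2}\alpha_E$, and multiply their edge bubble by an extension of $j_E$. Subtract multiples of the two element bubbles to obtain $v_E\in H^k$. It vanishes on all other edges and, by scaling,
\[
\int_Ej_Ev_E\gtrsim\|j_E\|_E^2,\qquad\tn{v_E}+\alpha_E^{-1}\|v_E\|\lesssim\eps^{1/4}\alpha_E^{-1/2}\|j_E\|_E .
\]
Let $v:=-\sum_E\eps^{1/2}\alpha_Ev_E$ and $Y^2:=\sum_E\eps^{3/2}\alpha_E\|j_E\|_E^2$. Then $\tn v\lesssim Y$ and $\mathcal L(v)\ge cY^2-C\|\alpha(R-\Pi_0R)\|Y$. Hence $Y\lesssim s+o$.
\end{proof}

\section{Two-sided bounds for the fully-discrete method}\label{sec:fd}

Let $W$ be the piecewise linear interpolant in time of the $w^k$, and let $D:=U-W$. On $I_k$, set $F:=f-f^k-(N-N^k)W$.

\begin{lemma}\label{lem:erreq}
On $I_k$ we have, in $H^{-1}(\Omega)$,
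\[
\partial_t(u-W)+B(t;u-W,\cdot)=\cR^k+\partial_tD+l\,B(t^k;w^k-w^{k-1},\cdot)+F .
\]
\end{lemma}
\begin{proof}
The left-hand side is $f-\partial_tW-B(t;W,\cdot)$. Insert $g^k=f^k-\partial_tU$ and $w^k-W=l(w^k-w^{k-1})$.
\end{proof}

The \emph{initial condition estimator} is $\eta_I:=\|u_0-w^0\|$. The \emph{spatial estimator} is
\[
\eta_{S,k}^2:=\eta_{R,k}^2+\eta_{J,k}^2+\eta_{J,k-1}^2+\eta_{N,k}^2,\qquad
\eta_{N,k}^2:=\tau_k^{-2}\sum_{K}\alpha_K^2\|d^k_K-d_K^{k-1}\|_K^2 .
\]
The last sum runs over the elements that belong to $\zeta^{k-1}$ or to $\zeta^k$, with $d^j_K:=d^j|_K$ if $K\in\zeta^j$ and $d^j_K:=0$ otherwise. The \emph{temporal estimator} and the \emph{data oscillation} are
\begin{align*}
\eta_{T,k}^2&:=\tn{w^k-w^{k-1}}^2+\kappa^{-1}\|N^k(w^k-w^{k-1})\|^2,\\
\Theta_k^2&:=\frac1{\kappa\tau_k}\int_{I_k}\|F\|^2dt+\|\alpha(I-\Pi)(f^k-N^ku^k)\|^2 .
\end{align*}
The total estimator is given by
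\[
\eta^2:=\eta_I^2+\sum_{k=1}^n\tau_k(\eta_{S,k}^2+\eta_{T,k}^2+\Theta_k^2).
\]

\begin{theorem}\label{thm:main}
Let $h_k$ be the largest element diameter in $\zeta^{k-1}$ and $\zeta^k$, let $\bar\alpha_k:=\min(h_k\eps^{-1/2},\kappa^{-1/2})$, and let
\[
\Lambda_k:=1+\frac{A+\kappa h_k}{\sqrt{\eps\kappa}}+\frac{h_k\bar\alpha_k}{\sqrt\eps\,\tau_k}.
\]
For all meshes and time steps,
\begin{align}
\Err+\max_t\|u-W\|&\lesssim\eta,\label{eq:up}\\
\tau_k(\eta_{S,k}^2+\eta_{T,k}^2)&\lesssim\Lambda_k^2\,\Err_k^2+\tau_k\Theta_k^2,\qquad k=1,\dots,n.\label{eq:low}
\end{align}
\end{theorem}

\begin{proof}
Each $d^j_K$ has mean zero, and almost every point lies in at most two of the elements occurring in $\eta_{N,k}$. The first inequality in \eqref{eq:xi} therefore gives $\tn{\partial_tD}_*\lesssim\eta_{N,k}$ on $I_k$. Also, $\tn{B(t^k;w^k-w^{k-1},\cdot)}_*\lesssim\eta_{T,k}$. Lemmas \ref{lem:energy} and \ref{lem:erreq} and \eqref{eq:su} now bound $\max_t\|u-W\|^2+\int_0^T\tn{u-W}^2dt$ by a multiple of $\eta^2$. Since $u-U=(u-W)-D$ and $u-\bar U=(u-W)-l(w^k-w^{k-1})-d^k$, \eqref{eq:up} follows.

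For \eqref{eq:low}, put $Y:=\tau_k^{-1/2}\Err_k$. From $\bar U-U=l(u^k-u^{k-1})$ and \eqref{eq:d} we get, for $j=k-1,k$,
\[
\tn{u^k-u^{k-1}}\lesssim Y,\qquad\eps^{1/2}\big(\|\nabla d^j\|+h_k^{-1}\|d^j\|\big)\lesssim J_j\le Y .
\]
Let $(z,y)$ be either $(w^k-w^{k-1},\,u^k-u^{k-1})$ or $(u-W,\,u-U)$. In the second case, understand norms as root mean squares over $I_k$. Since $y-z$ is a combination of $d^{k-1}$ and $d^k$ with bounded coefficients,
\begin{equation}\label{eq:zy}
\eps^{1/2}\|\nabla z\|\lesssim Y,\qquad\kappa^{1/2}\|z\|\lesssim\big(1+h_k\sqrt{\kappa/\eps}\big)Y,\qquad\|y-\Pi_0y\|\lesssim h_k\eps^{-1/2}Y .
\end{equation}
Here $\Pi_0$ refers to $\zeta^k$, and the last bound uses the Poincar\'e inequality for $z$.

By \eqref{eq:cont} and \eqref{eq:zy}, $\eta_{T,k}\lesssim\Lambda_kY$. Comparing weights gives $\eta_{J,k-1}+\eta_{J,k}\lesssim\Lambda_kY$. Moreover,
\[
\eta_{N,k}\lesssim\frac{\bar\alpha_k}{\tau_k}\big(\|d^k\|+\|d^{k-1}\|\big)\lesssim\Lambda_kY,\qquad
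\|\alpha(R-\Pi R)\|\le\Theta_k+\frac{\bar\alpha_k}{\tau_k}\|(I-\Pi)(u^k-u^{k-1})\|\lesssim\Theta_k+\Lambda_kY .
\]

It remains to bound the supremum in \eqref{eq:sl}. Let $v\in H^k$. Multiply the identity of Lemma \ref{lem:erreq} by $\psi:=6l(1-l)$, whose integral over $I_k$ is $\tau_k$, and integrate by parts in time:
\[
\tau_k\langle\cR^k,v\rangle=\int_{I_k}-\psi'\,(u-U,v)+\psi\Big(B(t;u-W,v)-l\,B(t^k;w^k-w^{k-1},v)-(F,v)\Big)dt .
\]
As $v\in H^k$, we have $(u-U,v)=((I-\Pi_0)(u-U),v)$ and $\|v\|\lesssim\bar\alpha_k\tn v$. Hence \eqref{eq:cont} and \eqref{eq:zy} give $\langle\cR^k,v\rangle\lesssim(\Lambda_kY+\Theta_k)\tn v$.
\end{proof}

\begin{remark}
If $A\lesssim1$ and $\kappa\simeq1$, then $\Lambda_k\lesssim\eps^{-1/2}$ as soon as $h_k\lesssim\tau_k$ or $h_k^2\lesssim\eps^{1/2}\tau_k$. For $\eps=1$ the second condition is the one in \cite{ESV19}.
\end{remark}

\begin{remark}
The jump weight in \cite{CGM} is $\eps\gamma/h_E+\beta h_E+h_E/\eps$. For $A\lesssim1\lesssim T$, the weight in $\eta_{J,k}$ is at most a constant times this. Unlike that weight, all weights in $\eta$ stay bounded as $\eps\to0$, also when $\beta=0$.
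\end{remark}

\section{The limits of robustness}\label{sec:imp}

One would like to have Theorem \ref{thm:main} with $\Lambda_k\simeq1$, if necessary for a better estimator. We now show that this is impossible. Errors committed at different points of one characteristic may add up or cancel, and local indicators cannot tell which happens.

\begin{definition}\label{def:local}
Fix the coefficients, the meshes and the time steps, and let $r>0$. An estimator is \emph{$r$-local} if it is an arbitrary function of a family of indicators $\eta_i$ with the following properties.
\begin{enumerate}
\item Each $\eta_i$ depends only on the restriction of $(f,U,u_0)$ to a set $Q_i\subset\bar\Omega\times[0,T]$, and is unchanged when this restriction is multiplied by $-1$.
\item Each $Q_i$ has duration at most $r$ or spatial diameter at most $r$.
\end{enumerate}
It is \emph{$r$-local in time} if every $Q_i$ has duration at most $r$.
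\end{definition}

The estimator $\eta$ and those of \cite{CGM} and Section \ref{sec:opt} are $r$-local in time with $r=\max_k\tau_k$. So is any estimator assembled from norms of residuals, equilibrated fluxes or solutions of auxiliary stationary problems on single time steps.

In this section $\Omega=(0,1)^2$, $T=1$, $b=0$ and $u_0=0$. The time step $\tau\le r$ is uniform, and the meshes consist of equal squares. We call $f$ \emph{admissible} if $f(t)=f^k\in V_h^k$ on each $I_k$. For admissible $f$ and constant $\ba$, the terms $\eta_I$ and $\Theta_k$ vanish. Let $\Err_*$ denote either $\Err$ or
\[
\Err_0:=\Big(\int_0^T\eps\|\nabla(u-U)\|^2dt+\sum_k\tau(J_{k-1}^2+J_k^2)\Big)^{1/2},
\]
which corresponds to the norm of \cite{CGM} for $\beta=0$.

\begin{theorem}\label{thm:imp}
Suppose that an estimator $\tilde\eta$ satisfies $\Err_*\le C_1\tilde\eta$ and $\tilde\eta\le C_2\Err_*$ for all admissible $f$.
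\begin{enumerate}
\item[(i)] Let $\ba=(1,0)$, and let the mesh be fixed, with side $h$ such that $\tau/h\in\mathbb N$. If $\tilde\eta$ is $r$-local, then
\[
C_1C_2\gtrsim\min(\eps^{-1/2},r^{-1}).
\]
\item[(ii)] Let $\ba=0$ and $h\le1/100$. Let the mesh have side $h$ for even $k$ and $h/(p+3)$ for odd $k$. If $\tilde\eta$ is $r$-local in time, then
\[
C_1C_2\gtrsim r^{-1}\min(1,h^2/\eps).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Since $C_1C_2\ge1$, we may assume that the asserted lower bound is large. Write $L:=\partial_t+\ba\cdot\nabla-\eps\Delta$. Place the origin at a mesh vertex within distance $h$ of $(1/4,1/2)$.

\emph{Step 1: trains of pulses.} Let $\ell\in h\mathbb N$ with $\ell\le1/100$, and let $\vartheta\in\tau\mathbb N$ with $\vartheta\ge r$. In case (i) we require $\ell=\vartheta$. A \emph{pulse} is an admissible $f_0$ whose discrete solution $U_0$ is continuous, both being supported in $[-2\ell,2\ell]^2\times[0,2\vartheta]$. In addition, there must be a Lipschitz function $Z_0$ on $\mathbb R^2\times\mathbb R$ which vanishes for $t\le0$, is supported in $\ba t+[-4\ell,4\ell]^2$ at time $t$, and has the form $G(x-\ba t)$ for $t\ge2\vartheta$. We require, for some $1\le C_0\lesssim1$:
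\begin{enumerate}
\item[(P1)] $\|z(t)\|+\ell\|\nabla z(t)\|\le C_0$ for all $t$, both for $z=Z_0$ and for $z=\bar U_0-U_0$;
\item[(P2)] $r_0:=f_0-LU_0-(\partial_t+\ba\cdot\nabla)Z_0$ satisfies $|\langle r_0(t),v\rangle|\le C_0\eps\ell^{-1}\|\nabla v\|$ for $v\in H^1_0(\Omega)$;
\item[(P3)] $(G,\nabla\cdot\Psi)=1$ for a smooth field $\Psi$ supported in $(-5\ell,5\ell)^2$ with $\ell^{-1}\|\Psi\|+\|\nabla\cdot\Psi\|\le C_0$.
\end{enumerate}
We claim that the existence of a pulse implies
\begin{equation}\label{eq:claim}
C_1C_2\gtrsim\vartheta^{-1}\min(1,\ell^2/\eps).
\end{equation}

Let $m$ be the largest even integer with $t_*:=6m\vartheta\le(8C_0^2)^{-2}\min(1,\ell^2/\eps)$. If $m<8C_0^2$, then \eqref{eq:claim} is trivial. Otherwise $t_*\simeq\min(1,\ell^2/\eps)$, and it suffices to show $C_1C_2\gtrsim m$. Put $\sigma:=(\eps t_*)^{1/2}/\ell$, so that $\sigma\le(8C_0^2)^{-1}$.

Let $f_j,U_j,Z_j,r_j$ be the translates of $f_0,U_0,Z_0,r_0$ by $6j\vartheta$ in time and $6j\vartheta\ba$ in space. Set $f^\pm:=\sum_{j=0}^{m-1}(\pm1)^jf_j$, and define $U^\pm,Z^\pm,r^\pm$ in the same way. All supports stay inside $\Omega$ for $t\le t_*$. The translations preserve the discretisation, so $U^\pm$ is the discrete solution for $f^\pm$. Different pulses are more than $r$ apart in time and, in case (i), also in space. Each $Q_i$ thus meets at most one of them. Consequently, \emph{$\tilde\eta$ has the same value for $f^+$ and $f^-$}, and $C_1C_2\ge\Err_*^+/\Err_*^-$.

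Let $u^\pm$ be the exact solutions. The function $y^\pm:=u^\pm-U^\pm-Z^\pm$ vanishes initially and satisfies $Ly^\pm=r^\pm+\eps\Delta Z^\pm$. Therefore
\begin{equation}\label{eq:y}
\|y^\pm(t)\|^2+\eps\int_0^t\|\nabla y^\pm\|^2ds\le\eps^{-1}\int_0^t\Big(\sup_v\frac{\langle r^\pm+\eps\Delta Z^\pm,v\rangle}{\|\nabla v\|}\Big)^2ds,
\end{equation}
for $t\le t_*$ with the plus sign, and for all $t\le1$ with the minus sign. At any time at most one pulse is in progress, and each completed pulse contributes $(\pm1)^jG(x-\ba t)$ to $Z^\pm$.

For alternating signs these contributions cancel in pairs. Thus $\|Z^-\|+\ell\|\nabla Z^-\|\le2C_0$, and $Z^-=0$ for $t\ge t_*$. The right-hand side of \eqref{eq:y} is then at most $(3C_0\sigma)^2$. Together with (P1), this gives
\[
\Err_0^-\lesssim\sigma,\qquad\Err^-\lesssim1 .
\]

For equal signs, \eqref{eq:y} gives $\|y^+(t)\|\le2mC_0\sigma$ for $t\le t_*$. For $t\in[t_*/2,t_*]$ at least $m/2$ pulses are complete, so
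\[
\big(u^+-U^+,\nabla\cdot\Psi(\cdot-\ba t)\big)\ge\frac m2-C_0^2-2mC_0^2\sigma\ge\frac m8 .
\]
By (P3), both $\|u^+-U^+\|$ and $\ell\|\nabla(u^+-U^+)\|$ are $\gtrsim m$ on this interval. Hence
\[
\Err_0^+\gtrsim m\sigma,\qquad\Err^+\gtrsim m(t_*^{1/2}+\sigma)\gtrsim m .
\]
This proves \eqref{eq:claim}.

\emph{Step 2: a pulse for (i).} Let $\ell=\vartheta$ be the smallest multiple of $\tau$ that is at least $\max(r,\sqrt\eps)$. We may assume $\ell\le1/100$, and \eqref{eq:claim} is then the assertion.

Let $\varphi$ be the piecewise linear interpolant, on $h\mathbb Z$, of the function equal to $\cos^2(\pi x/2\ell)$ for $|x|\le\ell$ and to zero elsewhere. It is even and $\int\varphi=\ell$. Its slopes are $O(\ell^{-1})$, and their jumps are $O(h\ell^{-2})$. Put $\phi(x):=\varphi(x_1)\varphi(x_2)$, and define $\chi\in V_h$ by
\[
(\chi,v)=\sum_{E\in\cE_{int}}\int_E[\nabla\phi]\{v\}\qquad\forall v\in V_h .
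\]
Since $\phi$ is continuous and piecewise bilinear, $B_h(\phi,v)=(\partial_1\phi+\eps\chi,v)$ for $v\in V_h$, and $\partial_1\phi\in V_h$. With $\Delta\phi$ taken in the sense of distributions, we have for $v\in H^1_0(\Omega)$
\begin{equation}\label{eq:chi}
\langle\chi+\Delta\phi,v\rangle=\sum_E\int_E[\nabla\phi]\{\Pi v-v\}\lesssim\Big(\sum_Eh\|[\nabla\phi]\|_E^2\Big)^{1/2}\|\nabla v\|\lesssim\frac h\ell\|\nabla v\|.
\end{equation}

Let $\lambda$ be the hat function on $[0,2\ell]$ with $\lambda(\ell)=1$. Let $\bar\lambda:=\lambda(t^k)$ on $I_k$, and $q:=(\bar\lambda-\lambda)/\tau$. Then $|q|\le1/\ell$, $\int_0^\ell q=1/2$, and $q(s+\ell)=-q(s)$ for $0<s<\ell$. Define
\[
f_0:=\frac{\lambda'\phi+\bar\lambda(\partial_1\phi+\eps\chi)}\tau,\qquad U_0:=\frac{\lambda\phi}\tau,\qquad Z_0(x,t):=\int_0^tq(s)\,\partial_1\phi\big(x-(t-s)\ba\big)\,ds .
\]
By construction $U_0$ solves \eqref{eq:dg} for $f_0$, and $\bar U_0-U_0=q\phi$. We have $|Z_0|\lesssim\ell^{-1}$ and $|\nabla Z_0|\lesssim\ell^{-2}$; for $\partial_1Z_0$ we use that $\varphi'$ has total variation $O(\ell^{-1})$. This gives (P1). Next,
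\[
r_0=\eps\big(\tau^{-1}\bar\lambda(\chi+\Delta\phi)-q\Delta\phi\big),
\]
so (P2) follows from \eqref{eq:chi}, $h\le\tau$ and $\|\nabla\phi\|\lesssim1$. Finally, $G(x)=\int_0^{2\ell}q(s)\partial_1\phi(x+s\ba)ds$, whence
\[
\int G(x)\,x_1^2\,dx=2\ell^2\int_0^{2\ell}s\,q(s)\,ds=-\ell^3 .
\]
So (P3) holds for the field $(-x_1^3/3\ell^3,0)$, cut off smoothly outside $[-4\ell,4\ell]^2$.

\emph{Step 3: a pulse for (ii).} Let $\ell:=h$, and let $\vartheta$ be the smallest multiple of $\tau$ that is at least $r$. The continuous piecewise linear functions on $p+3$ equal subintervals of $[0,1]$ that vanish at $0$ and $1$ form a space of dimension $p+2$. It contains a function $\varphi\ne0$ orthogonal to the polynomials of degree $p$. Put $\phi(x):=h^{-1}\varphi(x_1/h)\varphi(x_2/h)$, extended by zero, and define $\chi$ as above on the fine mesh. Let $f_0:=\phi/\tau+\eps\chi$ on $I_1$, and $f_0:=0$ afterwards.

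Then $u^1=\phi$. Since $\phi$ is orthogonal to the coarse space, $u^k=0$ for $k\ge2$. Take $Z_0:=\phi\min(1,(t/\tau-1)_+)$, so that $G=\phi$ and $r_0=\eps({\bf1}_{I_1}\chi+\Delta U_0)$. Properties (P1)--(P3) follow by scaling from the case $h=1$, and \eqref{eq:claim} gives the assertion.
\end{proof}

\begin{remark}
In case (i) with $\tau\le r\lesssim\sqrt\eps$, Theorems \ref{thm:main} and \ref{thm:imp} match: the best possible value of $C_1C_2$ is $\simeq\eps^{-1/2}$. This remains so as $h,\tau\to0$, when the mesh P\'eclet number tends to zero. In case (ii) with $h^2\le\eps$ and $r\simeq\tau$, they match again, at $1+h^2/(\eps\tau)$. A condition of the type $h^2\lesssim\tau$ is therefore necessary for the present method, even for the heat equation.
\end{remark}

\begin{remark}
The functions $f^\pm$ can be made continuous in time by changing them on arbitrarily short intervals to the right of the nodes $t^k$. This leaves $U^\pm$ unchanged, and changes the errors and the $\Theta_k$ arbitrarily little. The obstruction thus persists for the continuous data of \cite{CGM}.
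\end{remark}

\section{An a posteriori bound of optimal order}\label{sec:opt}

The data in Theorem \ref{thm:imp} oscillate on a scale tied to $\eps$ or to the discretisation. For smooth solutions more can be achieved. As in \cite{GKK26}, we evaluate the residual of a smoothed discrete solution, but we smooth on a scale $\delta\gg h$ so that Galerkin orthogonality can be exploited on any mesh. Smoothing on an intermediate scale goes back to Kuznetsov \cite{K76}, and Burman \cite{B14} used it to estimate filtered errors. In this section constants may also depend on $T$, $\ba$ and $b$; in particular $\kappa\simeq1$.

We use mollifiers that look into the domain, in the spirit of \cite{EG16}. Since $\Omega$ is Lipschitz, there are a finite smooth partition of unity $\{\psi_i\}$ on $\bar\Omega$ and open finite cones $C_i$ in the unit disc, with vertex $0$, such that $x+C_i\subset\Omega$ for $x\in\bar\Omega\cap\operatorname{supp}\psi_i$. Fix $\varrho_i\in C_c^\infty(C_i)$ with $\int\varrho_iP=P(0)$ for all polynomials $P$ of degree at most $2p+3$.

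\begin{definition}
For $0<\delta\le1$ and $x\in\bar\Omega$, let
\[
Sv(x):=\sum_i\psi_i(x)\int\varrho_i(y)\,v(x+\delta y)\,dy .
\]
\end{definition}

The adjoint $S^*$ maps $L^2(\Omega)$ into $C_c^\infty(\Omega)$, so $S$ acts on distributions. Let $\Omega_\delta$ be the set of points of $\Omega$ within distance $\delta$ of $\partial\Omega$. With $[\cdot,\cdot]$ denoting a commutator of distributional operators, we have
\begin{align}
&\|Sv\|_{H^j}+\|S^*v\|_{H^j}\lesssim\delta^{-j}\|v\|,\qquad\|Sv\|_{\partial\Omega}+\delta\|\nabla Sv\|_{\partial\Omega}\lesssim\delta^{-1/2}\|v\|_{\Omega_\delta},\label{eq:S1}\\
&\|v-Sv\|_{W^{j,\infty}}\lesssim\delta^{i-j}\|v\|_{W^{i,\infty}},\qquad0\le j\le i\le2p+4,\label{eq:S2}\\
&\|[N,S]v\|\lesssim\|v\|,\qquad\|\nabla Sv\|+\|[\Delta,S]v\|\lesssim\min(\delta^{-1}\|v\|,\|v\|_{H^1}).\label{eq:S3}
\end{align}
Indeed, \eqref{eq:S1} follows from the size and support of the kernels, and \eqref{eq:S2} from Taylor's formula. The first bound in \eqref{eq:S3} is Friedrichs' lemma: the leading part of the commutator has the bounded kernels $\delta^{-1}(\ba(x+\delta y)-\ba(x))\cdot\nabla\varrho_i(y)$. The second holds because derivatives commute with convolutions.

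Let $\nu:=1+\eps/\delta$, and let $\partial_s$ be the tangential derivative on $\partial\Omega$. On $I_k$ we define the \emph{smoothed residual}, the \emph{boundary estimator} and the \emph{reconstruction estimator} by
\begin{align*}
\hat R&:=f-\partial_tSU+\eps\Delta Su^k-NSU,\\
\hat\eta_B^2&:=\nu\|SU\|_{\partial\Omega}^2+\nu\delta^2\|\partial_sSU\|_{\partial\Omega}^2+\nu^{-1}\delta^2\|\partial_tSU\|_{\partial\Omega}^2,\\
\hat\eta_C^2&:=\tn{u^k-u^{k-1}}^2+\sum_{j=k-1}^k\big(\tn{u^j-Su^j}^2+J_j^2\big).
\end{align*}
No auxiliary problem has to be solved to evaluate
\[
\hat\eta^2:=\|u_0-Su^0\|^2+\delta\|Su^0\|_{\partial\Omega}^2+\int_0^T\big(\|\hat R\|^2+\hat\eta_B^2+\hat\eta_C^2\big)dt .
\]

\begin{theorem}\label{thm:rel2}
For all meshes, time steps and $\delta\in(0,1]$, we have $\Err\lesssim\hat\eta$.
\end{theorem}

\begin{proof}
Parametrise a neighbourhood of $\partial\Omega$ in $\bar\Omega$ by a bi-Lipschitz collar, with coordinates $(s,r)\in\partial\Omega\times[0,r_*]$. Let $g:=SU|_{\partial\Omega}$ and $\varpi:=r_*\eps/\nu\lesssim\min(\eps,\delta)$. Set $G:=(1-r/\varpi)_+\,g(s,t)$, extended by zero. Then
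\[
\|G\|^2\lesssim\varpi\|g\|_{\partial\Omega}^2,\qquad\|\nabla G\|^2\lesssim\varpi^{-1}\|g\|_{\partial\Omega}^2+\varpi\|\partial_sg\|_{\partial\Omega}^2 .
\]
For $v\in H^1_0(\Omega)$, the Friedrichs inequality in the collar gives $(\partial_tG,v)\lesssim\varpi^{3/2}\|\partial_tg\|_{\partial\Omega}\|\nabla v\|$. Hence
\[
\tn G+\tn{B(t;G,\cdot)}_*+\tn{\partial_tG}_*\lesssim\eps^{1/2}\|\nabla G\|+\eps^{-1/2}\|G\|+\eps^{-1/2}\varpi^{3/2}\|\partial_tg\|_{\partial\Omega}\lesssim\hat\eta_B .
\]
The function $z:=u-SU+G$ vanishes on $\partial\Omega$, and on $I_k$
\[
\langle\partial_tz,v\rangle+B(t;z,v)=(\hat R,v)+\eps(\nabla S(u^k-U),\nabla v)+(\partial_tG,v)+B(t;G,v).
\]
Now $\tn{S(u^k-U)}\lesssim\hat\eta_C$ and $\|G(0)\|^2\lesssim\delta\|Su^0\|_{\partial\Omega}^2$. Lemma \ref{lem:energy} and the triangle inequality complete the proof.
\end{proof}

For the rest of the section the mesh is fixed, with largest diameter $h$, and the time step $\tau$ is uniform. We assume that $\ba$ is also Lipschitz in time and that $M:=\|u\|_{W^{2p+4,\infty}(\Omega\times(0,T))}$ is finite. Put
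\[
\rho:=\tau+h^p(h+\eps)^{1/2},\qquad
\delta:=\begin{cases}\rho^{1/(p+1)}&\text{if }\eps\ge\rho^{1/(p+1)},\\ \rho^{1/(2p+2)}&\text{otherwise.}\end{cases}
\]
We assume $\rho\le\rho_0$, where $\rho_0<1$ is small and independent of $\eps$. Since $\rho^{1/(p+1)}\ge\max(h,\tau^{1/2})$,
\begin{equation}\label{eq:delta}
h\le\delta,\quad\tau\le\delta^2,\quad\delta^{2p+2}\le\rho\le\delta^{p+1},\quad\text{and either }\ \delta\le\eps\ \text{ or }\ h+\tau+\eps\le3\delta^2 .
\end{equation}
The quantity $\rho$ is the usual a priori rate. In the transport limit, its order $p+\frac12$ \cite{JP86} cannot be improved in general \cite{P91}.

We need an a priori estimate, including a local version near the boundary. The weighted-energy technique is due to Johnson, N\"avert and Pitk\"aranta \cite{JNP84}. Write $e^k:=u(t^k)-u^k=\pi^k+\theta^k$ with $\pi^k:=(I-\Pi)u(t^k)$, so that $\theta^0=0$. By consistency,
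\begin{equation}\label{eq:theta}
\tau^{-1}(\theta^k-\theta^{k-1},v)+B_h^k(e^k,v)=(T^k,v)\qquad\forall v\in V_h,
\end{equation}
where $T^k:=\tau^{-1}(u(t^k)-u(t^{k-1}))-\partial_tu(t^k)$ satisfies $|T^k|\lesssim M\tau$.

For a positive weight $\omega$ that varies by a factor of at most two on each element, let $\|v\|_\omega:=\|\omega^{1/2}v\|$ and
\begin{align*}
\|v\|_{\dG,\omega}^2&:=\|v\|_\omega^2+\eps\|\nabla v\|_\omega^2+\sum_E\int_E\omega\Big(\frac\eps{h_E}+|\ba^k\cdot\bn|\Big)|[v]|^2,\\
\|\xi\|_{\sharp,\omega}^2&:=\sum_K(h_K+\eps)\sum_{j=0}^2h_K^{2j-2}\|\omega^{1/2}\nabla^j\xi\|_K^2 .
\end{align*}
We omit $\omega$ when it equals one. Trace inequalities give $\|\xi\|_{\dG,\omega}\lesssim\|\xi\|_{\sharp,\omega}$ and $|B_h^k(\xi,\xi')|\lesssim\|\xi\|_\sharp\|\xi'\|_\sharp$ for piecewise $H^2$ functions. If $\Pi\xi=0$ and $v\in V_h$, then
\begin{equation}\label{eq:Bh}
|B_h^k(\xi,v)|+|B_h^k(v,\xi)|\lesssim\|\xi\|_{\sharp,1/\omega}\|v\|_{\dG,\omega}.
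\end{equation}
To see this, integrate the convective part of $B_h^k(v,\xi)$ by parts. In both forms the convective edge terms then contain $\ba^k\cdot[v]$. In the volume terms, $(\xi,\ba^k\cdot\nabla v)_K=(\xi,(\ba^k-\Pi_0\ba^k)\cdot\nabla v)_K\lesssim\|\xi\|_K\|v\|_K$. The remaining terms are bounded by trace and inverse estimates. Finally, polynomial approximation gives
\begin{equation}\label{eq:appr}
|\pi^k|\lesssim M\rho,\qquad\|\pi^k\|_{\sharp,\omega}^2\lesssim M^2\rho^2\int_\Omega\omega,\qquad\|z-\Pi z\|_\sharp\lesssim\rho\|z\|_{H^{p+1}} .
\end{equation}

\begin{lemma}\label{lem:apriori}
We have $\sum_k\big(\|\theta^k-\theta^{k-1}\|^2+\tau\|\theta^k\|_{\dG}^2\big)\lesssim M^2\rho^2$. If $h+\tau+\eps\le3\delta^2$, then also $\max_k\|\theta^k\|_{\Omega_\delta}^2\lesssim\delta M^2\rho^2$.
\end{lemma}

\begin{proof}
For the first claim take $\omega^k:=1$ and $k_0:=n$. For the second, fix $k_0$ and $x_*\in\partial\Omega$, and extend $\ba$ to a bounded Lipschitz field on $\mathbb R^2$. Define, backwards from $x^{k_0+1}:=x_*$,
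\[
x^k:=x^{k+1}-\tau\ba^k(x^{k+1}),\qquad\omega^k(x):=\big(1+|x-x^k|^2/\delta^2\big)^{-2}.
\]
Then $|\nabla^j\omega^k|\lesssim(\delta+|x-x^k|)^{-j}\omega^k$ for $j=1,2$. As $h/\delta\le3\delta$ is small, $\omega^k$ varies by a factor of at most two on each element. Also $\omega^{k+1}\simeq\omega^k$. Taylor's formula, the Lipschitz continuity of $\ba$ and $\tau\le\delta^2$ give
\begin{equation}\label{eq:omega}
|\omega^{k+1}-\omega^k+\tau\ba^k\cdot\nabla\omega^k|\lesssim\tau\omega^k .
\end{equation}

Write $\omega=\omega^k$ and $\theta=\theta^k$, and split $\omega\theta=v+\xi$ with $v:=\Pi(\omega\theta)$. If $\omega=1$, then $\xi=0$. Otherwise $\xi=(I-\Pi)((\omega-\Pi_0\omega)\theta)$, and inverse estimates give $\|\xi\|_{\sharp,1/\omega}\lesssim(h+\eps)^{1/2}\delta^{-1}\|\theta\|_\omega$. In both cases,
\begin{equation}\label{eq:super}
\|\xi\|_{\sharp,1/\omega}\lesssim\|\theta\|_\omega,\qquad\|v\|_{\dG,1/\omega}\lesssim\|\theta\|_{\dG,\omega}.
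\end{equation}

The convective and reactive parts of $B_h^k(\theta,\omega\theta)$ add up to
\[
\int_\Omega\Big(\big(b-\tfrac12\nabla\cdot\ba\big)\omega-\tfrac12\ba\cdot\nabla\omega\Big)\theta^2+\frac12\sum_E\int_E\omega|\ba\cdot\bn||[\theta]|^2,
\]
with coefficients taken at $t^k$. In the diffusive part, the terms containing $\nabla\omega$ are $O(\|\theta\|_\omega\|\theta\|_{\dG,\omega})$ because $\eps^{1/2}|\nabla\omega|\lesssim\omega$. The other diffusive terms are coercive by \eqref{eq:gamma}. Thus
\[
B_h^k(\theta,\omega\theta)\ge c\|\theta\|_{\dG,\omega}^2-C\|\theta\|_\omega^2-\frac12\int_\Omega(\ba^k\cdot\nabla\omega)\theta^2 .
\]
Testing \eqref{eq:theta} with $v$ gives
\[
\tau^{-1}(\theta^k-\theta^{k-1},\omega\theta)+B_h^k(\theta,\omega\theta)=B_h^k(\theta,\xi)-B_h^k(\pi^k,v)+(T^k,v).
\]
We bound the right-hand side by \eqref{eq:Bh}, \eqref{eq:appr} and \eqref{eq:super}. Using \eqref{eq:omega} and Young's inequality, we obtain
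\[
\|\theta^k\|_{\omega^{k+1}}^2-\|\theta^{k-1}\|_{\omega^k}^2+\|\theta^k-\theta^{k-1}\|_{\omega^k}^2+c\tau\|\theta^k\|_{\dG,\omega^k}^2\le C\tau\|\theta^k\|_{\omega^{k+1}}^2+C\tau M^2\rho^2\int_\Omega\omega^k .
\]
The discrete Gronwall lemma applies since $\tau\le\rho_0$. For $\omega^k=1$ it gives the first claim. For the other weights, $\int_\Omega\omega^k\lesssim\delta^2$, so the squared $L^2$-norm of $\theta^{k_0}$ within distance $2\delta$ of $x_*$ is $O(\delta^2M^2\rho^2)$. The strip $\Omega_\delta$ is covered by $O(\delta^{-1})$ such discs.
\end{proof}

\begin{theorem}\label{thm:order}
Under the above assumptions,
\[
\Err\lesssim\hat\eta\lesssim M\big(\tau+h^{p+1/2}+\eps^{1/2}h^p\big),
\]
with constants independent of $\eps$, $h$ and $\tau$.
\end{theorem}

\begin{proof}
Let $X_k:=M\rho+\|\theta^k\|_{\dG}$. Then $\tn{e^k}+J_k\lesssim X_k$ and, by Lemma \ref{lem:apriori}, $\tau\sum_{k=0}^nX_k^2\lesssim M^2\rho^2$. Let $u_I$ and $e_I$ be the piecewise linear interpolants of the $u(t^k)$ and the $e^k$, so that $U=u_I-e_I$.

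\emph{Step 1: the reconstruction estimator.} Write $e^k=(u(t^k)-w^k)-d^k$. By \eqref{eq:d},
\[
\eps^{1/2}\big(\|u(t^k)-w^k\|_{H^1}+h^{-1}\|d^k\|\big)\lesssim X_k .
\]
We apply \eqref{eq:S3} to the two parts separately, and the Friedrichs inequality in $\Omega_\delta$ to the first. As $h\le\delta$,
\begin{equation}\label{eq:Se}
\|\nabla Se^k\|+\|[\Delta,S]e^k\|+\delta^{-1}\|e^k\|_{\Omega_\delta}\lesssim\eps^{-1/2}X_k .
\end{equation}
With \eqref{eq:S2} and \eqref{eq:delta} this gives $\hat\eta_C\lesssim X_{k-1}+X_k$ on $I_k$. By \eqref{eq:S1} and \eqref{eq:S2}, the two initial terms in $\hat\eta^2$ are $O(M^2\rho^2)$.

\emph{Step 2: Galerkin orthogonality.} Let $L^k:=-\eps\Delta+N^k$, and consider on $I_k$ the distribution $r^k:=\partial_te_I+L^ke^k$. For $z\in C_c^\infty(\Omega)$, elementwise integration by parts gives $\langle L^ke^k,z\rangle=B_h^k(e^k,z)$. Subtracting \eqref{eq:theta} tested with $\Pi z$, we obtain
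\[
\langle r^k,z\rangle=\tau^{-1}(\pi^k-\pi^{k-1},z)+(T^k,\Pi z)+B_h^k(e^k,z-\Pi z)\lesssim X_k\big(\|z\|+\rho\|z\|_{H^{p+1}}\big),
\]
by \eqref{eq:Bh} and \eqref{eq:appr}. Now take $z=S^*v$ or $z=(\delta\partial_jS)^*v$. In both cases $\|z\|+\delta^{p+1}\|z\|_{H^{p+1}}\lesssim\|v\|$. Since $\rho\le\delta^{p+1}$, duality and the trace inequality give
\begin{equation}\label{eq:Sr}
\|Sr^k\|+\delta\|\nabla Sr^k\|+\delta^{1/2}\|Sr^k\|_{\partial\Omega}\lesssim X_k .
\end{equation}

\emph{Step 3: the smoothed residual.} By \eqref{eq:pde}, on $I_k$,
\begin{align*}
\hat R={}&\partial_t(u-Su_I)-\eps\Delta\big(u-Su(t^k)\big)+N(u-Su_I)\\
&+Sr^k+[L^k,S]e^k+(N-N^k)Se^k-l\,NS(e^k-e^{k-1}).
\end{align*}
By \eqref{eq:S2}, the first line is $O(M(\tau+\delta^{2p+2}))=O(M\rho)$. The next two terms have norm $O(X_k)$, by \eqref{eq:Sr}, \eqref{eq:S3} and \eqref{eq:Se}. Further, $\|(N-N^k)Se^k\|\lesssim(1+\tau/\delta)\|e^k\|\lesssim X_k$. As $\tau\le\delta^2$,
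\[
\|NS(e^k-e^{k-1})\|\lesssim\delta^{-1}\|e^k-e^{k-1}\|\lesssim\tau^{-1/2}\|\theta^k-\theta^{k-1}\|+M\rho .
\]
Lemma \ref{lem:apriori} therefore gives $\int_0^T\|\hat R\|^2dt\lesssim M^2\rho^2$.

\emph{Step 4: the boundary estimator.} We first show that
\begin{equation}\label{eq:strip}
\nu\delta^{-1}\|e^k\|_{\Omega_\delta}^2\lesssim X_k^2 .
\end{equation}
If $\delta\le\eps$, then $\nu\le2\eps/\delta$ and this follows from \eqref{eq:Se}. Otherwise $\nu\le2$ and $h+\tau+\eps\le3\delta^2$, by \eqref{eq:delta}. It then follows from the second part of Lemma \ref{lem:apriori} and \eqref{eq:appr}.

On $\partial\Omega$ we have $SU=(Su_I-u_I)-Se_I$. By \eqref{eq:S2} and $\nu\le2/\delta$, the first part contributes $O(M\rho)$ to $\hat\eta_B$. By \eqref{eq:S1} and \eqref{eq:strip}, $Se_I$ contributes $O(X_{k-1}^2+X_k^2)$ to the first two terms of $\hat\eta_B^2$. For the third term we write $\partial_tSe_I=Sr^k-SL^ke^k$. Moving the derivatives in $L^k$ onto the kernel gives
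\[
\|SL^ke^k\|_{\partial\Omega}\lesssim(\delta^{-1}+\eps\delta^{-2})\,\delta^{-1/2}\|e^k\|_{\Omega_\delta}=\nu\delta^{-3/2}\|e^k\|_{\Omega_\delta}.
\]
With \eqref{eq:Sr} and \eqref{eq:strip}, this yields $\nu^{-1}\delta^2\|\partial_tSe_I\|_{\partial\Omega}^2\lesssim X_k^2$. Summing over the time steps completes the proof.
\end{proof}

\begin{remark}
Approximating $u$ by functions that are constant on each $I_k$ shows that
\[
\Err^2\ge\kappa\Big(\frac{\tau^2}{12}\int_0^T\|\partial_tu\|^2dt-CM^2\tau^3\Big).
\]
Suppose that $u$ is not stationary, that $h^p(h+\eps)^{1/2}\lesssim\tau$, and that $\tau$ is small. Then Theorem \ref{thm:order} gives $1\lesssim\hat\eta/\Err\lesssim M\big(\int_0^T\|\partial_tu\|^2dt\big)^{-1/2}$. In this regime $\hat\eta$ is robust in the energy norm, with a constant that depends on the smoothness of $u$ but not on $\eps$. Theorem \ref{thm:imp} shows that some dependence on $u$ is unavoidable.
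\end{remark}

\section{Conclusions}\label{sec:concl}

For the backward Euler, interior penalty dG method, the upper bound of \cite{CGM} has been replaced by two-sided energy-norm bounds that allow arbitrary mesh change. The loss of $\eps^{-1/2}$ between them cannot be avoided by local estimators. For smooth solutions, an explicit smoothing gives an upper bound of optimal order, uniformly in $\eps$ and on general meshes.

Some questions remain open. When $h\le\tau$ and $\tau\gg\sqrt\eps$, our results place the best possible ratio only between $\tau^{-1}$ and $\eps^{-1/2}$. Theorem \ref{thm:imp} does not apply to estimators that transport the error, for example by solving a second evolution problem. Theorem \ref{thm:order} is proved for a fixed mesh and needs more derivatives than the a priori estimate; we do not know whether they are necessary.

\end{document}
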